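\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Many-Body Localization and Subdiffusion from Binary Gauge Charges: A Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yao, Liu, Zhang and Zhai [arXiv:2003.12675] gave numerical evidence that binary gauge charges localize a disorder-free $\mathbb Z_2$ gauge chain. We show that their chain has no local integral of motion close to a bare spin, and that this changes once the charge--matter coupling has an arbitrarily weak, stretched-exponential tail. The resulting chain is translation invariant and has four states per site. For small transverse coupling, and under every small gauge-invariant perturbation, we prove that a set of gauge sectors of nearly maximal entropy is many-body localized at all energies and for all times. In almost every sector, information and energy spread no faster than $t^{4\eps}$, where $\eps$ tends to zero with the coupling. The same bound holds for the entanglement after a quench from a product state. No assumption on level statistics is used.
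\end{abstract}

\maketitle

\section{Introduction}

Cold atoms can now carry gauge fields that have both their own dynamics and a local symmetry, an early example being the $\mathbb Z_2$ double well of Ref.~\cite{Schweizer}. A local symmetry places a conserved charge on every site. A state spread over many charge sectors then evolves like a disorder average, as was noticed for ancilla spins~\cite{Paredes} and later for gauge theories~\cite{Smith,Brenes}. Yao, Liu, Zhang and Zhai (YLZZ)~\cite{YLZZ} joined the double wells into a chain and mapped each sector to an Ising chain in a binary random field. From exact diagonalization of up to 14 sites, they concluded that the chain shows many-body localization (MBL).

Disorder-free localization has since been observed on a quantum processor~\cite{Gyawali}, but its fate at long times is unsettled. Tian \textit{et al.}~\cite{Tian} find numerically that the Ising chain with binary disorder eventually thermalizes, while four-valued static variables appear to localize it.

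On the rigorous side, MBL follows from an unproved assumption on level spacings~\cite{Imbrie,DHH,Borgnia}, and holds unconditionally for heavy-tailed weak links~\cite{Borgnia}. For general perturbations of a strongly disordered chain, De Roeck, Giacomin, Huveneers and Pro\'sniak~\cite{DGHP} proved that $L$ sites are localized with probability at least $e^{-\eps L}$, and deduced subdiffusion. All these theorems use continuously distributed disorder. Storing such disorder in conserved charges takes infinitely many states per site. For finite-dimensional chains without disorder, the controlled results known to us are asymptotic in the coupling~\cite{DH}, or rest on free fermions~\cite{Smith} or on links frozen by Gauss's law~\cite{Karpov}.

This leaves two questions. Can binary charges localize an interacting chain for all times, in a way that survives perturbations? And what can be proved, in the thermodynamic limit, for the typical sectors that a product state populates?

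We answer both for the YLZZ chain with a weak tail added to its charge--matter coupling. First, on $L$ consecutive sites, at least $e^{-\eps L}2^L$ of the $2^L$ charge patterns extend to sectors with local integrals of motion on the whole infinite chain (Theorem~\ref{t1}). Second, almost every sector is subdiffusive (Theorem~\ref{t2}). Without the tail such integrals of motion exist in no sector (Proposition~\ref{p1}). To our knowledge these are the first proofs of perturbatively stable localization and subdiffusion, at fixed coupling and for all times, in a translation-invariant chain with finitely many states per site and no frozen links.

We use several earlier ideas. Iterated local rotations come from Refs.~\cite{Imbrie,DGHP}, and matrix-unit expansions appear in Ref.~\cite{DHH}. Fractional powers go back to Aizenman and Molchanov~\cite{AM}, and shrinking complex parameter domains to KAM theory. Chulaevsky~\cite{Chul} used staircase potentials to smooth Bernoulli disorder for finitely many particles. The step from rare insulating regions to subdiffusion follows Refs.~\cite{Agarwal,DGHP}. The new ingredient is an iteration that postpones resonant matrix elements until a fresh set of distant charges detunes them. It works with one bit of randomness per site and needs no diagrams.

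\section{The Model}

\subsection{A Gauge Chain with a Tail}

Each site carries two spin-$1/2$ operators $\boldsymbol\sigma_i$ and $\boldsymbol\tau_i$, and the gauge charge is $Q_i=4\sigma^z_i\tau^z_i$. We study
\begin{equation}
H=-\sum_i\big(4g\,\tau^x_i\sigma^x_i+4J\sigma^z_i\sigma^z_{i+1}\big)-2h\sum_{i,x}K(x-i)\,Q_x\sigma^z_i+\sum_IV_I,
\qquad K(r)=\lambda^{\lfloor|r|^{1/3}\rfloor}.
\label{H}
\end{equation}
Here $h>0$, $0<\lambda\le1/3$, and $J$ is any real number. Since $Q_i\sigma_i^z=\tau_i^z$, the YLZZ chain is the case $J=1$, $\lambda=0$, $V=0$. The tail has norm $O(h\lambda)$ per site.

The perturbation is a translation-invariant sum over finite intervals $I$. Each $V_I$ is Hermitian, acts in $I$ and commutes with all charges. Otherwise it is arbitrary, subject to
\begin{equation}
|g|\le\gamma,\qquad\|V_I\|\le\gamma^{|I|}.
\label{small}
\end{equation}

\subsection{Mapping to a Random-Field Chain}

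As in Ref.~\cite{YLZZ}, $X_i=4\tau_i^x\sigma_i^x$ and $Z_i=2\sigma_i^z$ are Pauli operators that commute with the charges. Each site therefore factors into an effective spin and a charge. In the sector $Q_x=q_x$, with $q\in\{\pm1\}^{\mathbb Z}$, the Hamiltonian of the spins in an interval $\Lambda$ is
\begin{equation}
H_\Lambda=D^0-g\sum_{i\in\Lambda}X_i+\sum_{I\subset\Lambda}V_I(q),\qquad
D^0=-\sum_{i\in\Lambda}b_iZ_i-J\sum_{i,i+1\in\Lambda}Z_iZ_{i+1},\qquad
b_i=h\sum_{x\in\mathbb Z}K(x-i)q_x .
\label{Hq}
\end{equation}
The tail only shapes a static field and adds no long-range coupling between spins.

The YLZZ quench starts from the product state $\Psi_0$ with every $\boldsymbol\tau_i$ along $x$ and with $Z_i=\xi_i=\pm1$. In it the charges are independent and uniform. We write $\Prob$ for this distribution.

\subsection{The Chain without the Tail}

For $\lambda=0$ two neighboring flips can cost exactly zero energy in every sector. This forbids integrals of motion close to a bare spin, however small $g$ is.

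\begin{proposition}\label{p1}
Let $\lambda=0$, $V=0$, $g\ne0$ and $J\ne0$. Suppose that $\tilde Z=Z_i+\sum_{r\ge0}W_r$, with $W_r$ supported in $[i-r,i+r]$, is conserved in some sector of the infinite chain. Then $\sum_r(r+1)^2\|W_r\|\ge c_0$, where $c_0>0$ depends only on $h$ and $J$.
\end{proposition}

\begin{proof}
We may assume that the sum is finite. Put $Y=\sum_j[X_j,\tilde Z]$. Conservation means $[D^0,\tilde Z]=gY$. So $Y(\omega,\omega')=0$ for spin configurations that differ at finitely many sites and have equal classical energy. Let $\omega^j$ be $\omega$ with spin $j$ flipped. This flip costs $e_j(\omega)=2\omega_j[hq_j+J(\omega_{j-1}+\omega_{j+1})]$.

If $h=2|J|$, choose $\omega$ with $e_i(\omega)=0$. Then $Z_i$ contributes a number of modulus 2 to $Y(\omega,\omega^i)=0$, and $W_r$ contributes at most $2(2r+1)\|W_r\|$. The claim follows.

Otherwise all $|e_j|$ are bounded below. Choose $q_i\omega_i=-q_{i+1}\omega_{i+1}$ and $\omega_{i-1}\omega_i=-\omega_{i+1}\omega_{i+2}$, and obtain $\omega'$ by flipping spins $i$ and $i+1$. The two energies are equal, and $e_i(\omega)+e_{i+1}(\omega)=4J\omega_i\omega_{i+1}$. Using the conservation law once more,
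\[
0=\sum_j\big[\tilde Z(\omega^j,\omega')-\tilde Z(\omega,\omega'^j)\big]
=g\sum_j\Big[\frac{Y(\omega^j,\omega')}{e_j(\omega)}+\frac{Y(\omega,\omega'^j)}{e_j(\omega')}\Big].
\]
In the last sum $Z_i$ contributes only at $j=i+1$. Its contribution is $-2\omega_i[1/e_{i+1}(\omega)+1/e_i(\omega)]$, of modulus at least $8|J|/(2h+4|J|)^2$. The term $W_r$ contributes for at most $2r+2$ values of $j$, in total at most a constant times $(r+1)^2\|W_r\|$.
\end{proof}

This agrees with Ref.~\cite{Tian}, although it does not prove thermalization. From now on $\lambda>0$.

\section{Many-Body Localization}

Given a cut of the chain, let $\|O\|_\pi$ be the infimum of $\sum_n\|A_n\|\|B_n\|$ over decompositions $O=\sum_nA_n\otimes B_n$ across it. This norm is submultiplicative. If a unitary $W$ acts on a product state, the Schmidt coefficients of the result sum to at most $\|W\|_\pi$. The von Neumann entropy is at most the R\'enyi entropy of order $1/2$, so
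\begin{equation}
S^v\le2\ln\|W\|_\pi .
\label{Spi}
\end{equation}

Fix $\mu=500$. We call a finite interval $\Lambda$ \emph{localized} in the sector $q$, with parameter $\eps$, if a unitary $U$ on its spins has three properties.
\begin{itemize}
\item[(L1)] $UH_\Lambda U^\dagger=D^0+\sum_{I\subset\Lambda}d_I$, where $d_I$ is diagonal and supported in $I$, and $\sum_{I\ni x}e^{2\mu|I|}\|d_I\|\le1$ for every $x$.
\item[(L2)] If $O$ acts on a single site $x$, then $UOU^\dagger$ and $U^\dagger OU$ both have the form $O+\sum_{r\ge0}O_r$, where $O_r$ is supported in $[x-r,x+r]$ and $\|O_r\|\le\eps e^{-\mu r}\|O\|$.
\item[(L3)] $\|U\|_\pi\le e^\eps$ for every cut.
\end{itemize}
The operators $\tilde Z_x=U^\dagger Z_xU$ are then a complete set of local integrals of motion~\cite{Serbyn,Huse}.

\begin{theorem}\label{t1}
There are $\gamma_0,\nu>0$, depending only on $h$ and $\lambda$, such that the following holds for $0<\gamma\le\gamma_0$, $\eps=\gamma^\nu$, every $J$, and every $g$ and $V$ obeying Eq.~\eqref{small}.

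(a) Every finite interval $\Lambda$ is localized with probability at least $e^{-\eps|\Lambda|}$.

(b) On any $L$ consecutive sites, at least $e^{-\eps L}2^L$ charge patterns extend to a sector in which the infinite chain has commuting conserved operators $\tilde Z_x$, $x\in\mathbb Z$, with the expansion (L2) around $Z_x$.
\end{theorem}

The proof fills this section. Below, $C$ denotes constants independent of $\gamma$, $\Lambda$ and the step number. In this section they are also independent of $J$.

\subsection{Expansions and Scales}

Fix a finite $\Lambda$. A \emph{unit} $a=(I_a,\omega,\omega')$ consists of an interval $I_a\subset\Lambda$ and two spin configurations on it. It stands for the operator $E_a=|\omega\rangle\langle\omega'|\otimes1$. An \emph{expansion} $u=\sum_au_aE_a$ is a list of coefficients. Different lists may give the same operator, and we keep track of the list.

The product of two overlapping units is zero or a unit on the union of their intervals. We define the commutator of expansions by this rule, dropping disjoint pairs, and write $\ad A=[A,\cdot\,]$. With $s=1/[1000\ln(1/\lambda)]\le1/(2\mu)$, put
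\begin{equation}
|u|_\kappa=\sum_ae^{\kappa|I_a|}|u_a|^s,\qquad
\|u\|_\kappa=\max_x\sum_{a:\,x\in I_a}e^{\kappa|I_a|}|u_a|^s .
\end{equation}
We call $e^{\kappa|I_a|}|u_a|^s$ the weight of a term. Since $s<1$, both quantities are subadditive, and for $\kappa\ge0$
\begin{equation}
|[A,u]|_\kappa\le2|A|_\kappa|u|_\kappa,\qquad\sum_ae^{\kappa|I_a|/s}|u_a|\le|u|_\kappa^{1/s}.
\label{alg}
\end{equation}
The small power $s$ makes division by a small energy denominator cheap.

The scales are
\begin{equation}
\begin{gathered}
m_0=\lfloor5s\ln(1/\gamma)\rfloor,\qquad m_{k+1}=\lfloor3m_k/2\rfloor,\qquad\kappa_0=2,\qquad\kappa_{k+1}=\kappa_k-m_k^{-1/2},\\
\delta_k=e^{-m_k/10},\qquad\rho_k=m_k^3\lambda^{m_k},\qquad P_k=\lceil m_k^{3/2}\rceil,\qquad c_k=\lceil m_k/500\rceil .
\end{gathered}
\end{equation}
Small $\gamma_0$ makes $m_0$ as large as we wish. In particular $\kappa_k\ge1$, and fixed powers of $m_k$ are negligible against exponentials. We prove the theorem with $\eps=e^{-m_0/100}\le\gamma^{s/25}$. This suffices because its claims weaken as $\eps$ grows.

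Let $b^{(k)}_j$ be the sum in Eq.~\eqref{Hq} restricted to $|x-j|<m_k^3$. The omitted terms add up in modulus to at most $Cm_k^2\lambda^{m_k}\le\rho_k/4$. We replace the fields by complex variables $z$ in the polydisc
\[
\mathcal B_k=\{z\in\mathbb C^\Lambda:\ |z_j-b_j^{(k)}|\le\rho_k\ \text{for all }j\}.
\]
Each $\mathcal B_k$ contains the true field $b$. Also $\mathcal B_{k+1}\subset\frac12\mathcal B_k$, the concentric polydisc of half the radius. Coefficients will be analytic in $z$, and $|u_a|$ denotes the supremum over the polydisc on which $u$ is constructed.

\subsection{One Step of the Diagonalization}

Before step $k$ the Hamiltonian is $D^0(z)+d^{(k)}+v^{(k)}$ on $\mathcal B_k$, where $d^{(k)}$ contains only diagonal units. Initially $d^{(0)}=0$, and $v^{(0)}$ lists the matrix elements of $-gX_i$ and $V_I$. Thus
\begin{equation}
\|v^{(0)}\|_2\le2e^2\gamma^s+\sum_{n\ge1}n(4e^2\gamma^s)^n\le\gamma^{s/2}\le\delta_0 .
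\label{init}
\end{equation}
The step is defined for every $q$. We abbreviate $m_k,P_k,c_k,v^{(k)}$ to $m,P,c,v$.

\emph{(i) Sorting.} Add the diagonal terms of $v$ with $|I_a|\le P$ to $d^{(k)}$. This gives $d^{(k+1)}$, and we put $D=D^0+d^{(k+1)}$. All terms of $D$ have length at most $P$. The terms of $v$ with $|I_a|>P$ form $v^{\rm long}$.

\emph{(ii) Collars.} Every remaining unit $a$ flips some spins. Let $i(a)$ be the rightmost one. Enlarge $I_a$ by $c$ sites on each side, within $\Lambda$, to an interval $\bar I_a$. Write $E_a=\sum_{\bar a}E_{\bar a}$, summing over the configurations of the added spins. This multiplies the total weight by at most
\begin{equation}
(4e^4)^c\le Ce^{0.011m}.
\label{collar}
\end{equation}
The commutator with $E_{\bar a}$ of the terms of $D$ contained in $\bar I_a$ is $\Delta_{\bar a}(z)E_{\bar a}$. This defines the energy denominator $\Delta_{\bar a}$.

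\emph{(iii) Resonances.} Call a site $i$ \emph{tame} at step $k$ if
\begin{equation}
\sum_{a:\,x\in I_a,\ |I_a|\le P_l}e^{\kappa_l|I_a|}|v_a^{(l)}|^s\le\delta_l
\qquad\text{for all }l\le k\text{ and }|x-i|\le2P .
\label{tame}
\end{equation}
For such $x$ the coefficients $d_f$ of $d^{(k+1)}$ satisfy
\begin{equation}
\sum_{f:\,x\in I_f}e^{\kappa_k|I_f|}|d_f|^s\le\sum_l\delta_l\le1,\qquad
\sum_{f:\,x\in I_f}|\partial_{z_x}d_f|\le\sum_l\frac{2\delta_l^{1/s}}{\rho_l}\le1\quad\text{on }\tfrac12\mathcal B_k .
\label{dbound}
\end{equation}
The second bound is Cauchy's estimate, with $\delta_l^{1/s}=\lambda^{100m_l}$.

A term $v_aE_{\bar a}$ is \emph{regular} if $i(a)$ is tame and $|\Delta_{\bar a}|\ge\rho_{k+1}$ throughout $\mathcal B_{k+1}$. Otherwise it is \emph{resonant}. These terms form $v^{\rm reg}$ and $v^{\rm res}$. Resonant terms are carried to the next step.

\emph{(iv) Generators.} For a regular term, let $\mathcal L$ be the commutator with the terms of $D$ that meet $I_a$ but are not contained in $\bar I_a$. These all belong to $d^{(k+1)}$. Consider the units that extend $\bar a$ without further flips. On their span $[D,\cdot\,]=\Delta_{\bar a}+\mathcal L$, and $\mathcal L$ preserves this span.

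Each term in $\mathcal L$ covers $c$ sites of the collar, and this overlap saves a factor $e^{-c}$ in weight. By Eq.~\eqref{dbound}, $\mathcal L$ multiplies $|\cdot|_{\kappa_k}$ by at most $2Pe^{-c}$. Division by $\Delta_{\bar a}$ costs at most $\rho_{k+1}^{-s}\le e^{0.0015m}$. The product of the two factors is below $1/2$. Hence
\begin{equation}
A_{\bar a}=\sum_{n\ge0}\Delta_{\bar a}^{-n-1}(-\mathcal L)^n\,v_aE_{\bar a}
\end{equation}
converges on $\mathcal B_{k+1}$ and solves $[D,A_{\bar a}]=v_aE_{\bar a}$ exactly. It is supported within distance $P$ of $I_a$, and
\begin{equation}
|A_{\bar a}|_{\kappa_k}\le2e^{0.0015m}|v_aE_{\bar a}|_{\kappa_k}.
\label{gen}
\end{equation}

\emph{(v) Gates.} For $\beta\in\mathbb Z$, let $v_\beta$ and $A_\beta$ be the sums of the regular terms and of their generators with $3P\beta\le\min I_a<3P(\beta+1)$. Then $A_\beta$ acts in the block $[3P\beta-P,3P\beta+5P)$, and blocks of equal parity are disjoint.

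Let $T$ be the product of the maps $T_\beta=e^{\ad A_\beta}$, with even blocks applied first. Let $T_{>\beta}$ be the product of the factors applied after $T_\beta$. Put $S_\beta=T_{>\beta}\,\varphi(\ad A_\beta)$, where $\varphi(y)=(e^y-1)/y$. Since $[A_\beta,D]=-v_\beta$, telescoping gives
\[
TD=D+\sum_\beta T_{>\beta}(T_\beta-1)D=D-\sum_\beta S_\beta v_\beta .
\]
The conjugated Hamiltonian is therefore $D+v^{(k+1)}$ on $\mathcal B_{k+1}$, with
\begin{equation}
v^{(k+1)}=\sum_\beta(T-S_\beta)v_\beta+T(v^{\rm long}+v^{\rm res}).
\label{next}
\end{equation}
All power series converge, since $\Lambda$ has finitely many units.

The construction has two further properties. First, it respects the adjoint, which exchanges $\omega$ with $\omega'$ and reverses the sign of $\Delta_{\bar a}$. For real $z$, therefore, $d_f$ and $\Delta_{\bar a}$ are real and $A_\beta$ is anti-Hermitian, so $T$ is a unitary conjugation. Second,
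\begin{equation}
v_a^{(k)}\text{ depends only on }(z_j)_{j\in I_a}\text{ and on the charges within distance }m_k^3\text{ of }I_a .
\label{local}
\end{equation}
This follows by induction. Intervals only grow under the operations above. Tameness of $i$ involves the charges within $m^3+3P\le m_{k+1}^3$ of $i$. The test on $\Delta_{\bar a}$ involves in addition only the centers $b_j^{(k+1)}$ with $j\in\bar I_a$.

\subsection{Convergence}

Define the resonant weight at a site, and the corresponding bad event, by
\begin{equation}
w_{k,i}=\sum_{\text{resonant }(a,\bar a):\ i(a)=i}e^{\kappa_k|\bar I_a|}|v_a^{(k)}|^s,\qquad
\mathcal A_{k,i}=\{i\text{ is tame at step }k\text{ and }w_{k,i}>e^{-0.155m_k}\}.
\end{equation}

\begin{lemma}\label{l1}
If no event $\mathcal A_{k,i}$ occurs, then $\Lambda$ is localized.
\end{lemma}

\begin{proof}
We show by induction that $\|v^{(k)}\|_{\kappa_k}\le\delta_k$, starting from Eq.~\eqref{init}. If this holds up to $k$, every site is tame at step $k$. Summing the weights of individual terms and using Eqs.~\eqref{collar} and \eqref{gen},
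\begin{equation}
\|v^{\rm res}\|_{\kappa_k}\le5Pe^{-0.155m},\qquad\|v^{\rm reg}\|_{\kappa_k}\le CPe^{-0.089m},\qquad
|A_\beta|_{\kappa_k}\le CPe^{-0.0875m}\le\alpha_k:=e^{-0.087m}.
\end{equation}

Let $S$ be $T$, $T^{-1}$ or some $S_\beta$, and let $0\le\kappa\le\kappa_k$. Each factor of $S$ is a power series in one $\ad A_\beta$, with constant term 1 and other coefficients of modulus at most 1. By Eq.~\eqref{alg} it differs from the identity by a map that multiplies $|\cdot|_\kappa$ by at most $4\alpha_k$. There are two layers, so only blocks within distance $6P$ of $I_a$ act on $E_a$. Their number is at most $|I_a|+7\le8|I_a|$. Thus $SE_a$ is supported within distance $12P$ of $I_a$, and
\begin{equation}
|(S-1)E_a|_\kappa\le\big(e^{32\alpha_k|I_a|}-1\big)e^{\kappa|I_a|}.
\label{gate}
\end{equation}

Apply this to Eq.~\eqref{next} with $\kappa=\kappa_{k+1}$, noting that $32\alpha_k\le m^{-1/2}/2$. We compare the output with the weight of the input at rate $\kappa_k$.
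\begin{itemize}
\item A regular term has length at most $3P$, so $T-S_\beta$ multiplies its weight by at most $400\alpha_kP$.
\item A long term gains the factor $\exp(-m^{-1/2}P/2)\le e^{-m/2}$.
\item The weight of a resonant term does not increase.
\end{itemize}
An output unit containing $x$ comes from an input unit that meets $[x-12P,x+12P]$. Therefore
\begin{equation}
\|v^{(k+1)}\|_{\kappa_{k+1}}\le25P\big(CP^2e^{-0.176m}+e^{-m/2}\delta_k+5Pe^{-0.155m}\big)\le e^{-0.15m}\le\delta_{k+1}.
\end{equation}

Now set $z=b$. Since $\|A_\beta\|\le\alpha_k^{1/s}$, the product of the gates $e^{A_\beta}$ over all steps converges to a unitary $U$. The remainder $v^{(k)}$ tends to zero. Property (L1) follows from Eq.~\eqref{dbound}, with $\kappa_k\ge1$ and $1/s\ge2\mu$.

For (L2), put $\eta=32\sum_k\alpha_k\le1/2$, and let $\mathcal U$ be a finite composition of the maps $T$ or of their inverses, one from each step. Equation~\eqref{gate} says that step $k$ costs $32\alpha_k$ in the rate. Applying it repeatedly gives
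\[
|(\mathcal U-1)E_a|_{1/2}\le(e^{\eta|I_a|}-1)e^{|I_a|/2}.
\]
For a single-site $O$ this yields $|\mathcal UO-O|_{1/2}\le\eps\|O\|^s$, and every unit that appears contains the site. Let $O_r$ collect the units of length $r+1$. Equation~\eqref{alg} gives the bound in (L2), uniformly in the number of steps.

Finally, units are product operators, so $\|e^{A_\beta}\|_\pi\le\exp(\alpha_k^{1/s})$. At most two blocks per step cross a given cut. This gives (L3).
\end{proof}

\subsection{Detuning by Distant Charges}

\begin{lemma}\label{l2}
The event $\mathcal A_{k,i}$ depends only on the charges within distance $4m_k^3$ of $i$. There is a fixed set $F_{k,i}$ of at most $m_k$ sites such that, whatever the charges outside it,
\[
\Prob\big(\mathcal A_{k,i}\mid q_x,\ x\notin F_{k,i}\big)\le e^{-m_k/40}.
\]
\end{lemma}

\begin{proof}
By Eq.~\eqref{local}, the charges within $m^3+3P$ of $i$ determine three things: whether $i$ is tame, the weights of the terms with $i(a)=i$, and their denominators as functions of $z$. The event depends in addition on $b_j^{(k+1)}$ for $|j-i|\le2P$. This proves the first claim.

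Let $M=\lfloor m/3\rfloor$ and $x_n=i+n^3$. Let $F_{k,i}$ consist of the $M$ pairs $\{x_n-1,x_n\}$ with $m<n\le m+M$. These sites are farther than $m^3+3P$ from $i$. Fixing all other charges therefore fixes the three items above. We may assume that $i$ is tame.

Condition also on the sums $q_{x_n-1}+q_{x_n}$, and let $N$ of them vanish. What remains is $N$ independent signs $\zeta_n=q_{x_n-1}=-q_{x_n}$. For $|j-i|\le2P$, each of them contributes
\[
h\zeta_n\,[K(x_n-1-j)-K(x_n-j)]
\]
to $b_j^{(k+1)}$; both charges lie inside the truncation because $n^3+2P<m_{k+1}^3$. The bracket vanishes unless $x_n-j$ is a cube. Since $2P<3n^2-3n+1$, this happens only for $j=i$, where the bracket equals $\lambda^{n-1}(1-\lambda)$.

So, among the fields on $\bar I_a$, the signs change only $b_i^{(k+1)}$. If two sign choices first differ at the index $n$, their values of $b_i^{(k+1)}$ differ by at least
\begin{equation}
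2h\lambda^{n-1}(1-2\lambda)\ge\tfrac23h\lambda^{4m/3}>20P\rho_{k+1}.
\label{sep}
\end{equation}

Take a term with $i(a)=i$. The contribution of $D^0$ to $\partial_{z_j}\Delta_{\bar a}$ is the constant $\pm2$ if spin $j$ is flipped, and zero otherwise. By Eq.~\eqref{dbound}, $|\partial_{z_j}\Delta_{\bar a}|\le3$ on $\frac12\mathcal B_k$. At real points, $\partial_{z_i}\Delta_{\bar a}$ has a fixed sign and modulus at least 1.

If the term is resonant, then $|\Delta_{\bar a}(b^{(k+1)})|\le\rho_{k+1}+3|\bar I_a|\rho_{k+1}\le10P\rho_{k+1}$. By Eq.~\eqref{sep}, at most one of the $2^N$ sign choices allows this. Averaging over the sums, the term is resonant with probability at most $\mathbb E\,2^{-N}=(3/4)^M\le Ce^{-0.095m}$.

The weights are fixed, and by Eqs.~\eqref{collar} and \eqref{tame} they total at most $Ce^{-0.089m}$. The conditional mean of $w_{k,i}$ is thus at most $Ce^{-0.184m}$. Markov's inequality bounds the probability of $\mathcal A_{k,i}$ by $Ce^{-0.029m}\le e^{-m/40}$.
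\end{proof}

\subsection{Counting the Localized Sectors}

We use the Lov\'asz local lemma in the following form (Ref.~\cite{AS}, Lemma 5.1.1, its proof, and the remark after it). Take finitely many events $\mathcal A_j$, numbers $y_j\in[0,1)$ and index sets $\Gamma_j$. Write $\mathcal G_S$ for the event that no $\mathcal A_l$ with $l\in S$ occurs. Suppose that
\[
\Prob(\mathcal A_j\mid\mathcal G_S)\le y_j\prod_{l\in\Gamma_j}(1-y_l)
\]
whenever $S$ avoids $\Gamma_j\cup\{j\}$. Then $\Prob(\mathcal A_j\mid\mathcal G_S)\le y_j$ for every $S\not\ni j$.

\begin{proof}[Proof of Theorem~\ref{t1}]
Give $\mathcal A_{k,i}$ the number $y_k=e^{-m_k/80}$. By Lemma~\ref{l2}, the numbers of all events that depend on a given charge sum to at most
\[
\sum_k(8m_k^3+1)y_k\le\eps/2 .
\]
Let $\Gamma_{k,i}$ consist of the events that depend on a charge in $F_{k,i}$. The product of $1-y$ over $\Gamma_{k,i}$ is then at least $e^{-\eps m_k}\ge e^{-m_k/80}$. All other events are determined by the charges outside $F_{k,i}$, so Lemma~\ref{l2} verifies the hypothesis of the local lemma.

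Apply it to finitely many steps and let their number grow. The event $\mathcal G$ that no bad event occurs satisfies
\begin{equation}
\Prob(\mathcal G)\ge\prod_k(1-y_k)^{|\Lambda|}\ge e^{-\eps|\Lambda|}.
\label{good}
\end{equation}
With Lemma~\ref{l1} this proves (a).

For (b), fix a pattern on a window of $L$ sites. Conditioned on avoiding the bad events that do not depend on the window, it has probability $2^{-L}$. By the local lemma, the remaining bad events are then avoided with probability at least $e^{-\eps L}$. So the pattern has probability at most $2^{-L}e^{\eps L}$ given $\mathcal G$. Hence at least $e^{-\eps L}2^L$ patterns occur in $\mathcal G$.

Take $\Lambda=[-N,N]$. Some set of that many patterns occurs for infinitely many $N$. For each pattern in it, choose sectors $q^{(N)}\in\mathcal G$ that extend it. Along a subsequence, $q^{(N)}$ converges at every site to some $q$, and each term $O_r$ of each $\tilde Z_x$ converges. By (L2) the $\tilde Z_x$ converge in norm, and their limits commute. Every coupling in Eq.~\eqref{Hq} converges to its value at $q$. By the Lieb--Robinson bound~\cite{LR}, the dynamics then converges in norm on quasi-local operators. The limiting $\tilde Z_x$ are therefore conserved in the sector $q$.
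\end{proof}

\section{Metrics of Localization}

We now turn to entanglement, transport and memory. For the sectors of Theorem~\ref{t1} the usual MBL behavior holds at all times. For typical sectors we prove the following. Let $H_{\le0}$ be the sum of the terms of Eq.~\eqref{Hq} whose left end is at a site $\le0$.

\begin{theorem}\label{t2}
Assume the hypotheses of Theorem~\ref{t1}, and put $r=\lfloor t^{4\eps}\rfloor$. The following bounds hold uniformly in the finite interval $\Lambda\supset[-2r,2r]$, with $C$ depending only on $h$, $\lambda$ and $J$.

(a) For almost every sector and all $t\ge t_0(q)$, every spin operator $O$ at the origin evolves to an operator $O(t)$ within $t^{-90}\|O\|$ of one supported in $[-r,r]$. Moreover
\[
\|H_{\le0}(t)-H_{\le0}\|\le Ct^{4\eps}.
\]

(b) After a quench from $\Psi_0$, the entanglement across the origin, including that of the charges, obeys $S^v(t)\le Ct^{4\eps}$ for all sufficiently large $t$.

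(c) After the same quench, in the limit $\Lambda\to\mathbb Z$, for every site $i$ and every $t\geq0$,
\[
\xi_i\langle Z_i(t)\rangle\ge1-C\eps\ln(2+t/\eps).
\]
\end{theorem}

Diffusion would carry an energy of order $t^{1/2}$ across a temperature step. Part (a) excludes this in every state once $\eps<1/8$.

\subsection{Entanglement and Memory in Localized Sectors}

These consequences of local integrals of motion are standard~\cite{Serbyn,Huse,Borgnia}, and here they follow quickly. Let $\Lambda$ be localized. The states $U^\dagger|\omega\rangle$ form an eigenbasis. By (L3) and Eq.~\eqref{Spi}, each obeys the area law $S^v\le2\eps$ at every cut.

For a quench from a product state, use (L1) with $n=2+\lceil\mu^{-1}\ln(1+|t|)\rceil$. The diagonal terms of length at most $n$ that cross the cut generate a unitary of $\pi$-norm at most $2^n$. The longer crossing terms have total $\pi$-norm at most $e^{-\mu n}$. Hence $\|e^{-iH_\Lambda t}\|_\pi\le2^ne^{1+2\eps}$, and
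\begin{equation}
S^v(t)\le7+\ln(1+|t|).
\end{equation}

Finally, $\|\tilde Z_x-Z_x\|\le2\eps$ gives $\|Z_x(t)-Z_x\|\le4\eps$ for all $t$. This last bound also holds on the infinite chain in the sectors of Theorem~\ref{t1}(b).

\subsection{Light Cone and Energy Transport}

A localized interval acts as a barrier inside any longer chain.

\begin{lemma}\label{l3}
Let $B\subset\Lambda$ be localized with unitary $U$. Suppose it consists of eight consecutive segments $B_1,\dots,B_8$ of $n\ge2$ sites each, and put $\ell=8n$. Then $H_\Lambda=H_-+H_++R$ with the following properties.

(i) $H_-$ acts on $B$ and to its left, $H_+$ acts on $B$ and to its right, and $[H_-,H_+]=0$.

(ii) $R=\sum_{I\supset B}R_I$, with $R_I$ supported in $I$ and $\sum_I5^{|I|}\|R_I\|\le Ce^{-100\ell}$.

(iii) $H_-$ is the sum of the terms of $H_\Lambda$ lying to the left of $B$, plus an operator of norm at most $C\ell$.

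(iv) For $x\in B_4$, the operator $U^\dagger Z_xU$ commutes with $H_-$ and $H_+$.
\end{lemma}

\begin{proof}
Consider the terms of $H_\Lambda$ not contained in $B$. Those that meet $B_2\cup\dots\cup B_7$ are terms $V_I$ with $|I|>n$, and we put them in $R$. The others lie to the left of $B_2$ or to the right of $B_7$.

Conjugate each left term $W$ by $U$, and take the normalized partial trace over $B_4\cup\dots\cup B_8$. This changes nothing if $W$ does not meet $B$. Otherwise, recall that the partial trace over a site $y$ is an average over Pauli conjugations $O_y$. Since $\|[UWU^\dagger,O_y]\|=\|[W,U^\dagger O_yU]\|$, property (L2) bounds the total error by $Ce^{-2\mu n}\|W\|$. The resulting terms sum to an operator $G_-$ supported to the left of $B_4$. In the same way the right terms give an operator $G_+$ supported to the right of $B_5$.

From $UH_BU^\dagger$ drop the terms $d_I$ with $|I|>n$. By (L1) their total norm is at most $\ell e^{-2\mu n}$. Of the other terms, those that start in $B_1\cup\dots\cup B_4$ form $D_-$, and the rest form $D_+$.

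Put $H_\pm=U^\dagger(G_\pm+D_\pm)U$. The operators $G_-+D_-$ and $G_++D_+$ share only sites of $B_5$, and both are diagonal on $B_4\cup B_5$. This gives (i) and (iv), and (iii) is clear from the construction. Assign each error to the union of $B$ with the interval of its term. For small $\gamma_0$ the sum in (ii) is then at most $C\ell\,5^\ell e^{-2\mu n}\le Ce^{-100\ell}$.
\end{proof}

Barriers are not far apart. For all large $\ell$,
\begin{equation}
\Prob\big([1,e^{3\eps\ell}]\text{ contains no localized interval of length }\ell\big)\le e^{-\ell}.
\label{barriers}
\end{equation}
To see this, place $N=\lceil e^{2\eps\ell}\rceil$ candidates at spacing $10\ell^6$, and run the construction on each. By Lemma~\ref{l2}, the bad events with $m_k<\ell^2$ of different candidates are independent. By Eq.~\eqref{good}, each candidate avoids them with probability at least $e^{-\eps\ell}$. The remaining bad events of one candidate have total probability at most $2\ell e^{-\ell^2/40}$. The left side of Eq.~\eqref{barriers} is therefore at most $(1-e^{-\eps\ell})^N+2N\ell e^{-\ell^2/40}\le e^{-\ell}$. The same estimate holds to the left of the origin.

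\begin{proof}[Proof of Theorem~\ref{t2}(a)]
Take $\ell=8\lceil(\ln t)/8\rceil$. By Eq.~\eqref{barriers} and the Borel--Cantelli lemma, almost surely both $[1,r]$ and $[-r,-1]$ contain a barrier of length $\ell$ for all large $t$.

For the right barrier, $H_+$ commutes with $O$ and with $H_-$. So $O(t)$ is within $2t\|R\|\|O\|\le Ct^{-99}\|O\|$ of $e^{iH_-t}Oe^{-iH_-t}$, which is supported in $(-\infty,r]$. The left barrier gives an equally good approximation supported in $[-r,\infty)$. Hence the partial trace over the sites outside $[-r,r]$ changes $O(t)$ by at most $Ct^{-99}\|O\|$.

For the energy, use the right barrier. By (iii), $\|H_--H_{\le0}\|\le Cr$. By (ii) and (iii),
\[
\|[H_\Lambda,H_-]\|=\|[R,H_-]\|\le C\sum_I|I|\,\|R_I\|\le Ct^{-100}.
\]
Integrating in time proves the claim.
\end{proof}

\subsection{Entanglement Entropy Growth after a Quench}

\begin{proof}[Proof of Theorem~\ref{t2}(b)]
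Keep the same $\ell$. Decompose the state according to the charge pattern on the window $[-2r,2r]$. The charges outside the window remain quantum variables. Dephasing the window charges on one side can only raise the entropy of that side. So $S^v$ is at most $(4r+1)\ln2$ plus the average entropy at fixed pattern.

Call a pattern \emph{blocking} if some sector $q^*$ extending it has a barrier $B\subset[1,r]$ of length $\ell$. By Eq.~\eqref{barriers}, the other patterns have total probability at most $1/t$. The terms of $H$ that cross a cut have total $\pi$-norm at most $C$, so Eq.~\eqref{Spi} gives $S^v\le Ct$ for every pattern. The non-blocking patterns thus contribute at most $C$.

For a blocking pattern, make two changes to the Hamiltonian. Replace the fields on $B$ by their values in $q^*$. Delete the couplings between an outer charge and a spin on the opposite side of $B$. For large $t$ these changes have total $\pi$-norm at most
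\[
C\sum_{d\ge r}(d+\ell)K(d)\le e^{-100\ell},
\]
because $r^{1/3}\gg\ell$. The proof of Lemma~\ref{l3} applies to the modified Hamiltonian, with each outer charge counted on its own side. Add the changes to $R$.

Cut the chain at the left end of $B$. Expanding in matrix units on the smaller side of the cut gives $\|R_I\|_\pi\le4^{|I|}\|R_I\|$. So $\|R\|_\pi\le Ce^{-100\ell}$. The operator $H_+$ does not cross the cut, and $H_-$ crosses it by only $\ell$ spins. Therefore $\|e^{-i(H_-+H_+)t'}\|_\pi\le4^\ell$ for all $t'$. The Dyson series in $R$ now gives
\[
\|e^{-iHt}\|_\pi\le4^\ell\exp\big(4^\ell t\|R\|_\pi\big)\le2\cdot4^\ell .
\]
The entropy at this cut is at most $C\ell$. Moving the cut to the origin adds at most $r\ln2$.
\end{proof}

\subsection{Evolution of an Observable after a Quench}

\begin{proof}[Proof of Theorem~\ref{t2}(c)]
Let $\ell\ge16$ be the smallest multiple of 8 with $e^{100\ell}\ge t/\eps$. Choose $B$ of length $\ell$ with $i\in B_4$. It is localized with probability at least $1-\eps\ell$. In that case (L2) and Lemma~\ref{l3}(iv) give
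\[
\|Z_i(t)-Z_i\|\le4\eps+2t\|R\|\le C\eps .
\]
The expectation in $\Psi_0$ is the average over sectors. Hence $\xi_i\langle Z_i(t)\rangle\ge1-C\eps-2\eps\ell$.
\end{proof}

The staggered magnetization $m_s$ of Ref.~\cite{YLZZ} is the site average of $\xi_i\langle Z_i(t)\rangle$. In the thermodynamic limit it thus stays above $1/2$ at least until a time $\exp(\mathrm{const}\cdot\gamma^{-\nu})$, for every choice of the $\xi_i$.

\section{Outlook}

We have proved that binary gauge charges can localize a translation-invariant interacting chain, stably under gauge-invariant perturbations. Localization is exact in a set of sectors of nearly maximal entropy, and it makes almost every sector subdiffusive. Two-valued charges suffice because the tail lets many of them act on each spin.

The results have limits. The proof uses the staircase form of $K$, and $\gamma_0$ is far below the couplings studied numerically. We prove nothing about level statistics, and our entanglement bounds are upper bounds. The fully localized sectors we construct are exponentially numerous but atypical, and full MBL in typical sectors remains open, as it does for bounded continuous random fields.

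Proposition~\ref{p1} shows that the tail cannot simply be removed. Can it be traded for a larger finite gauge group with strictly local couplings, as the numerics of Ref.~\cite{Tian} suggest?

\end{document}
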